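\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Sat}{{\rm Sat}}
\newcommand{\Meet}{{\rm Meet}}
\newcommand{\Cover}{{\rm Cover}}
\newcommand{\Contain}{{\rm Contain}}

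\begin{document}
\title[Nonminimal horocycle flows]
{Foliations of closed manifolds with minimal affine actions and nonminimal horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every finite $r$, we construct a $C^r$ foliation of a closed $12$-manifold by hyperbolic planes such that the affine group acts minimally on the leafwise unit tangent bundle, while the horocycle flow is not minimal. We also show that minimality of the affine action always forces the generic horocycle to be dense.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of G. A. Hedlund \cite{H}, every horocycle is dense in the unit tangent bundle of a closed hyperbolic surface. M. Mart\'inez, S. Matsumoto and A. Verjovsky \cite{MMV} asked what becomes of this theorem when the surface is replaced by a compact space laminated by hyperbolic surfaces. We are concerned with the case of manifolds.

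\begin{assumption}\label{assumption}
$\FF$ is a $2$-dimensional $C^r$ foliation ($1\leq r\leq\infty$) of codimension $q$ on a closed manifold $M$. It carries a continuous leafwise metric of curvature $-1$, and each of its leaves is dense.
\end{assumption}

The group $PSL(2,\R)$ acts on the leafwise unit tangent bundle $\hat M$. The diagonal subgroup gives the geodesic flow $g^t$, and the upper and lower unipotent subgroups give the horocycle flows $h_\pm^t$. We have
\begin{equation}\label{e0}
g^t\circ h_+^s\circ g^{-t}=h_+^{se^{-t}}.
\end{equation}
Thus $g^t$ and $h_+^t$ generate an action of the affine group $B$. Let $\BB_+$ be its orbit foliation. If $h_+^t$ is minimal, then so is $\BB_+$, and the latter property can fail under Assumption \ref{assumption} \cite{MMV}. The converse was proposed in \cite{MMV}, and is Question 1.2 of \cite{M}, where $r=\infty$.

\begin{question}\label{question}
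Suppose that $\BB_+$ is minimal. Must $h_+^t$ be minimal?
\end{question}

The published results are all on the positive side.

\medskip\noindent
(A) The flow $h_+^t$ is minimal for homogeneous Lie foliations \cite{ACD}, and more generally for Riemannian foliations \cite{ADMV2}.

\medskip\noindent
(B) It is minimal as soon as some leaf contains an essential loop without holonomy \cite{ADMV1}.

\medskip\noindent
(C) When $\BB_+$ is minimal and some leaf is not a plane, $h_+^t$ is topologically transitive \cite{MMV}.

\medskip\noindent
(D) The main theorem of Matsumoto \cite{M} answers Question \ref{question} affirmatively when the holonomy $f$ along some simple closed leafwise geodesic, with fixed point $z_0$, has the following property.

\smallskip\noindent
($*$) \ Some open subset $V$ of the transversal accumulates at $z_0$, is contained in $f(V)$, and satisfies $d(f(z),z_0)\geq d(z,z_0)$ for all $z\in\overline V$.

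\smallskip\noindent
In particular the answer is affirmative for smooth foliations of codimension one.

\medskip
See also \cite{ACD2} for flat projective bundles. One would like to remove the hypothesis in (D) altogether. Our main result says that this cannot be done in any finite class of differentiability.

\begin{theorem}\label{main}
Let $S$ be a closed oriented hyperbolic surface and let $q\geq10$. There is a smooth bundle $M\to S$ with fibre the torus $\T^q$ which admits, for every integer $r\geq1$, a $C^r$ foliation $\FF$ by surfaces transverse to the fibres with the following properties. The leaves are given the metric lifted from $S$.
\begin{enumerate}
\item Every leaf is a hyperbolic plane and is dense in $M$.
\item The foliation $\BB_+$ is minimal.
\item The flow $h_+^t$ preserves a closed submanifold of codimension $7$ of $\hat M$.
\end{enumerate}
\end{theorem}

We know of no earlier counterexample on a manifold, even of class $C^0$. Passing to the holonomy action of $\FF$, we get the following by the usual duality.

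\begin{corollary}
Let $\Gamma$ be a torsion free cocompact lattice of $PSL(2,\R)$. For every finite $r$, there is a free $C^r$ action of $\Gamma$ on $\T^{10}$ such that the diagonal action on $\T^{10}\times\partial\HH$ is minimal, but the one on $\T^{10}\times\bigl((\R^2\setminus\{0\})/\pm1\bigr)$ is not.
\end{corollary}

The manifold in Theorem \ref{main} is independent of $r$, but the foliation is not. We do not obtain a $C^\infty$ example, so Question \ref{question} remains open for $r=\infty$. The finiteness of $r$ is needed for a single estimate, which is pointed out at the end of Section \ref{conj}. The codimensions $2\leq q\leq9$ are also left open.

On the positive side, we remove the hypothesis on the leaves from (C), and give a version of (D) which does not involve closed geodesics. Consider the following condition.

\medskip\noindent
($**$) \ For any $\varepsilon>0$, there is a set $\Sigma\subset\hat M$ such that $\bigcup_{t\in\R}h_+^t(\Sigma)$ has nonempty interior and ${\rm diam}\,g^{-t}(\Sigma)<\varepsilon$ for all $t\geq0$.

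\begin{theorem}\label{positive}
Under Assumption \ref{assumption}, suppose that $\BB_+$ is minimal. Then the points with dense $h_+^t$-orbit form a residual subset of $\hat M$. If moreover {\em($**$)} holds, then $h_+^t$ is minimal.
\end{theorem}

For a foliated bundle over $S$ with the lifted metric, ($**$) holds whenever one can find, for each $\varepsilon$, a geodesic ray and a nonempty open subset of a fibre whose holonomy images along the ray all have diameter less than $\varepsilon$. Indeed, lift this subset to $\hat M$ by the vector opposite to the ray, and thicken it slightly along $g^t$ and $h_-^t$. So for such bundles ($*$) implies ($**$).

Theorem \ref{main} is proved by the approximation by conjugation method of Anosov and Katok \cite{AK}, in the Baire category form due to Fathi and Herman \cite{FH}. The idea is as follows. If every leaf has a preferred point at infinity, as in the weak stable foliations studied in \cite{MMV}, then one can record the Busemann function in an additional torus factor and so obtain a closed $h_+^t$-invariant set. But a preferred point persists under perturbations and prevents $\BB_+$ from being minimal. Our models, built in Section \ref{models}, have two preferred points, each of which is switched off on some part of $M$. In Section \ref{conj} we use either point to construct conjugacies which move the other one freely and hardly change the action. They are composed in Section \ref{proof}. Section \ref{last} is independent of the rest.

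\section{The model actions}\label{models}

Fix $S$, $q$ and a finite $r$. Let $\T=\R/\Z$, $G=PSL(2,\R)$ and $K=PSO(2)$, so that $G=BK$, $S=\Gamma\backslash G/K$ and $T^1S=\Gamma\backslash G$. All actions of $G$ and $B$ are on the right. The Lie algebra of $B$ is spanned by
$$
a=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad u=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad [a,u]=u.
$$
Choose a smooth map $\varphi:S\to\T$ which is not null-homotopic, and $\varepsilon_0>0$ such that $\omega=\varepsilon_0\,d\varphi$ has norm at most $1/3$ everywhere.

On a $B$-manifold lying over $T^1S$, denote by $A$ and $U$ the vector fields given by $a$ and $u$. We identify a $1$-form along the $B$-orbits with the pair of its values on $A$ and $U$. Thus $df=(Af,Uf)$. Let
$$
\eta_0=(0,1),\qquad \eta_1=(1,0),\qquad \eta_2=(\omega(A),\omega(U)).
$$
The forms $\eta_1$ and $\eta_2$ are closed. Hence for any $T\geq1$, the $B$-action on $T^1S$ lifts to $T^1S\times\R^2$ in such a way that the coordinates $z=(z_1,z_2)$ of $\R^2$ satisfy
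\begin{equation}\label{slow}
dz_1=\eta_1/T,\qquad dz_2=\eta_2/T.
\end{equation}
We write $\abs z=\max(\abs{z_1},\abs{z_2})$. The following lemma provides a constant which enters the definition of the models.

\begin{lemma}\label{window}
There is $R>0$, depending only on $S$, $\omega$ and $r$, such that for any $T\geq1$ there is a smooth function $f$ on $T^1S\times\{\abs z\leq3\}$ with
$$
df=\eta_0-f\eta_1,\qquad \norm f_{C^r}\leq e^{RT/4}.
$$
\end{lemma}

{\sc Proof}. The constants $k_1,k_2,\dots$ below depend only on $S$, $\omega$ and $r$. Take a closed geodesic on which $\omega$ has mean value $k_1>0$. Its two orientations give periodic orbits $\gamma_\pm$ of $g^t$ in $T^1S$. The surfaces $\bigcup_{\abs t<1}h_-^t(\gamma_\pm)$ are transverse to $h_+^t$. By Hedlund's theorem, every $h_+^t$-orbit segment of length $k_2$ meets both of them. So if $J$ is a segment of length $k_2e^t$, $t\geq0$, then $g^t(J)$ meets them at points $x_\pm$. The integral of $\omega$ along the geodesic from $g^{-t}(x_\pm)$ to $x_\pm$ differs from $\pm k_1t$ by a bounded amount. Since $\omega$ is closed, its integral along $J$ between $g^{-t}(x_+)$ and $g^{-t}(x_-)$ is at least $2k_1t-k_3$ in absolute value.

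Now consider the lifted flows on $T^1S\times\R$, with coordinates $(x,z_2)$. By the above, every $h_+^t$-orbit segment of length $e^{k_4T}$ contains a point with $\abs{z_2}\geq6$. Let $\Psi=\Psi(z_2)\geq0$ be smooth, equal to $0$ for $\abs{z_2}\leq4$ and to $1$ for $\abs{z_2}\geq5$. Since $\abs{Uz_2}\leq1$, the integral of $\Psi$ over any segment of length $\ell=e^{k_4T}+1$ is at least $1$. Define
$$
f_0=\int_0^\infty\exp\Bigl(-\int_0^t\Psi\circ h_+^{-t'}\,dt'\Bigr)dt.
$$
As ${\rm ad}(u)$ is nilpotent, the derivatives of $h_+^t$ of each order grow polynomially in $t$, uniformly in $T\geq1$. Hence $f_0$ is smooth, and the integrand has $C^r$ norm at most $k_5(1+t)^{k_5}e^{-t/\ell}$. This gives $\norm{f_0}_{C^r}\leq e^{k_6T}$. Differentiating along the flow, we get $Uf_0=1-\Psi f_0$. For $\abs z\leq3$ put
$$
f(x,z)=e^{-Tz_1}f_0\bigl(g^{-Tz_1}(x,z_2)\bigr).
$$
Then $Af=-f$ by (\ref{slow}). By (\ref{e0}), $Uf$ is the value of $Uf_0$ at $g^{-Tz_1}(x,z_2)$. Since $\norm\omega\leq1/3$, the last coordinate of this point lies in $[-4,4]$, and so $Uf=1$. Finally, the derivatives of $g^t$ of order at most $r$ grow at most exponentially in $\abs t$, uniformly in $T$. The bound on $f$ follows. \qed

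\medskip
Let us recall induced actions. A $B$-action on a manifold $Y$ gives a $G$-action on $Y\times K$, by $(y,\kappa)g=(yb,\kappa')$ where $\kappa g=b\kappa'$. Its generating vector fields depend continuously, in the $C^r$ topology, on those of the $B$-action. The projection to $K=B\backslash G$ is equivariant. In particular the $K$-coordinate tends to $1$ along every orbit of $u$.

The models depend on a parameter $v=(v_0,v_1,v_2)\in\R^3$. Let $Q=T^1S\times\T$, with coordinates $(x,\theta_0)$, and lift the $G$-action of $T^1S$ to $Q$ so that $d\theta_0=v_0\,d\varphi$ along the orbits. For $i=1,2$, let $B$ act on a torus $\T^2$ with coordinates $(\tau_i,\theta_i)$ by
$$
a\mapsto\partial_{\tau_i}+v_i\partial_{\theta_i},\qquad u\mapsto0,
$$
and let $N_i=\T^2\times K$ be the induced $G$-manifold, with $K$-coordinate $\kappa_i$. Define
$$
X=Q\times N_1\times N_2\times\T^{q-10}\times(\R/20\Z)\times\T^2.
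$$
The coordinates on the last two factors are $s_1$ and $w=(w_1,w_2)$, and we put $s_2=s_1+10$. The {\em product action} of $G$ on $X$ is diagonal on the first three factors and trivial on the others. Its restriction to $K$ is free and independent of $v$, and $M=X/K$ is a $\T^q$-bundle over $S$. Let
$$
\Lambda=\{\kappa_1=\kappa_2=1,\ \ \tau_1=\tau_2=\theta_1=\theta_2=0,\ \ s_1=5\}.
$$
This is a closed submanifold of codimension $7$.

Denote by $\EE$ the set of $G$-actions on $X$, generated by $C^r$ vector fields, which cover the action on $T^1S$, agree with the product action on $K$, and are such that the flow of $u$ preserves $\Lambda$. With the $C^r$ distance between generators, $\EE$ is complete. Indeed, the bracket relations and the three conditions pass to the limit, and the limit action of the universal cover of $G$ descends to $G$ because the generator of $K$ is fixed. The orbits of any action in $\EE$ project to the leaves of a $C^r$ foliation of $M$ transverse to the fibres. For this foliation $\hat M=M\times_ST^1S=X$, and the natural $G$-action on $\hat M$ is the given one.

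Let $\GG$ be the group of smooth diffeomorphisms of $X$ which cover the identity of $T^1S$, commute with $K$ and preserve $\Lambda$. Each $H\in\GG$ acts on $\EE$ by conjugation, $\alpha\mapsto H_*\alpha$, as a homeomorphism.

We now modify the product action. Let $\{i,j\}=\{1,2\}$ and write $s=s_i$. The submanifold $\{\kappa_i=1,\ \abs s<7\}$ is a product $P\times F$, where
$$
P=Q\times\T^2,\qquad F=N\times(-7,7)\times\T^2,\qquad N=N_j\times\T^{q-10}.
$$
Here $P$ has coordinates $(x,\theta_0,\tau_i,\theta_i)$, and $N$ is diffeomorphic to a torus. On the open set $\{\abs{s}<7\}=(P\times F)K$, the product action is induced from the $B$-action on $P\times F$. From now on $A$ and $U$ are the generators of $B$ on $P$, while those on $N$ are denoted simply by $a$ and $u$. A $B$-action on $P\times F$ covering that on $P$ has generators $A+\Omega(A)$ and $U+\Omega(U)$, where $\Omega$ is a $1$-form with values in the vector fields on $F$. For the product action this form is $\eta_1a+\eta_0u$.

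Choose smooth functions $c$, $\lambda$ and $\mu$ as follows.
\begin{itemize}
\item $c(s)$ is even, $c=0$ on $[0,1]$, $c'>0$ on $(1,2)$, $c=1$ on $[2,7)$, and $c(s)=\exp(-e^{1/(s-1)})$ for $s>1$ close to $1$.
\item $\lambda(s)$ has compact support in $(-2,2)$, and $\lambda=1$ where $c\leq1/2$.
\item $\mu:\T\to\R$ is odd and is nonnegative on $[0,1/2]$. It equals $0$ near $0$, equals $1$ near $1/8$, and equals $2R$ near $1/4$.
\end{itemize}
Near $s=1$, each $c^{(k)}/c$ is a polynomial in $1/(s-1)$ and $e^{1/(s-1)}$. Therefore
\begin{equation}\label{flat}
c^{(k)}=O(c^{1-\epsilon})\quad(0\leq k\leq r+1),\qquad\mbox{where }\ \epsilon=\frac1{2(r+1)^2}.
\end{equation}
Put $\xi=-\lambda c/c'$ for $1<\abs s<2$ and $\xi=0$ elsewhere. This is smooth, since $c/c'=(s-1)^2e^{-1/(s-1)}$ for $s>1$ close to $1$. The vector field
$$
D=\xi\,\partial_s+\lambda\,a
$$
on $F$ commutes with $a$. It also commutes with $cu$, because $\xi c'+\lambda c=0$. Since $\eta_1$ and $\eta_2$ are closed, it follows that
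\begin{equation}\label{model}
\Omega=\eta_1\,a+\eta_0\,c\,u+\bigl(\mu(w_1)\eta_1+\mu(w_2)\eta_2\bigr)D
\end{equation}
defines a $B$-action on $P\times F$. It induces a $G$-action on $\{\abs{s_i}<7\}$ which is the product action where $\abs{s_i}\geq2$. The sets $\{\abs{s_1}<7\}$ and $\{\abs{s_2}<7\}$ cover $X$, and on their intersection $\abs{s_1},\abs{s_2}>3$. So the actions for $i=1,2$ fit together. We obtain a smooth action $\alpha_v\in\EE$, which depends continuously on $v$.

Theorem \ref{main} will be derived from the following.

\begin{proposition}\label{key}
Let $v\in\R^3$ and let $V\subset X$ be a nonempty open set. Any neighbourhood of $\alpha_v$ in $\EE$ contains an action $H_*\alpha_{v'}$, with $H\in\GG$ and $v'\in\R^3$, all of whose $B$-orbits meet $V$.
\end{proposition}

\section{Construction of the conjugacies}\label{conj}

In this section $i$ is fixed. We assume that $nv_0$ and $nv_i$ are integers for some positive integer $n$. Define maps from $P$ to $\T$ by
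$$
\hat z_1=n\theta_i-nv_i\tau_i+1/2,\qquad \hat z_2=n\theta_0-nv_0\varphi(x).
$$
For $L\geq20$, let $z=(L\hat z_1,L\hat z_2):P\to(\R/L\Z)^2$. Notice that $z_1=L/2$ on $\Lambda$. For $T\geq2$, define $v'$ by
$$
v_0'=v_0+\frac{\varepsilon_0}{nLT},\qquad v_i'=v_i+\frac1{nLT},\qquad v_j'=v_j.
$$
We give $P$ the $B$-action with parameter $v'$. Then $z$ satisfies (\ref{slow}). The form $\Omega$ of (\ref{model}) is the same for $v$ and $v'$.

By a {\em gauge map} we mean a smooth diffeomorphism $H(p,y)=(p,H_p(y))$ of $P\times F$ which preserves $\Lambda$ and is the identity where $\abs s\geq6$. We extend it to an element of $\GG$, $K$-equivariantly on $\{\abs s<7\}$ and by the identity elsewhere. The action $H_*\alpha_{v'}$ is obtained from $\alpha_{v'}$ by replacing $\Omega$ with
$$
H\cdot\Omega=(H_p)_*\Omega+(dH_p)\circ H_p^{-1}.
$$

Call a compact set $C\subset F$ {\em invariant} if $P\times C$ is invariant under the $B$-action (\ref{model}). Let $I=[-5,5]$ and $w^*=(-1/8,0)$, and define
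\begin{align*}
C_0&=N\times\{0\}\times\{w^*\}, & C_1&=N\times\{0\}\times\{0\},\\
C_2&=N\times I\times\{0\}, & C_3&=N\times I\times\T^2.
\end{align*}
We divide $C_1$, $C_2$ and $C_3$ into {\em cells}. The only cell of $C_1$ is $C_1$ itself, the cells of $C_2$ are the sets $N\times\{s\}\times\{0\}$, and those of $C_3$ are the sets $N\times I\times\{w\}$. All the cells are invariant. Near $C_0$ we have $c=0$, $D=a$, $\mu(w_1)=-1$ and $\mu(w_2)=0$, so that $\Omega=0$. In particular each point of $C_0$ is invariant.

\begin{lemma}\label{moves}
Let $\UU$ be a neighbourhood of $\alpha_v$ in $\EE$ and let $k\in\{0,1,2,3\}$. If $k=0$, let a nonempty relatively open set $V_0\subset C_0$ be given as well. Then there are $L$, $T$ and a gauge map $H$ such that $H_*\alpha_{v'}\in\UU$, the numbers $v_0'$ and $v_i'$ are irrational, and the following hold.
\begin{enumerate}
\item[(a)] $H_p$ depends only on $x(p)$ and $z(p)$. If $\abs{z(p)}\geq1$, it preserves $\{\abs s\geq5\}$.
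\item[(b)] If $k=0$, then for each $y\in C_0$ there is a value $z^+$ such that $H_p(y)\in V_0$ whenever $z(p)=z^+$.
\item[(c)] If $k\geq1$, then for each cell $C$ of $C_k$ there are values $z^+$ and $z^-$ such that $H_p^{\pm1}(C)=C_{k-1}$ whenever $z(p)=z^\pm$.
\end{enumerate}
\end{lemma}

{\sc Proof}. We construct $H$ for all $L$ and $T$, and show that $H\cdot\Omega-\Omega$ is arbitrarily $C^r$ small if first $L$ and then $T$ is taken large. This is enough, since $v'\to v$ as $T\to\infty$, and $v_0',v_i'$ are irrational for all but countably many $T$. The constants in $O(\cdot)$ may depend on anything except $T$. Fix a smooth function $\sigma(z)$ with compact support in $\{\abs z<1\}$ and with image $I$. Fix also a smooth function $\zeta(s)$ with compact support in $(-6,6)$, equal to $1$ on $I$. By (\ref{slow}), $\norm{d\sigma}_{C^r}=O(1/T)$.

\medskip\noindent
{\em The case $k=0$.} Take a minimal linear vector field on the torus $N$, so fast that every orbit segment of duration $1$ in $C_0\cong N$ meets $V_0$. Multiply it by a function of $(s,w)$ which equals $1$ at $(0,w^*)$ and is supported in a small neighbourhood where $\Omega=0$. Call the result $Y$, and let $H_p$ be its time $\sigma(z)$ map. Then $H\cdot\Omega=\Omega+d\sigma\,Y$, and (a) and (b) are clear.

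\medskip\noindent
{\em The cases $k=1,3$.} Let $\rho(t)$ be a smooth odd function supported in $\{1\leq\abs t\leq4\}$, such that $0\leq\rho\leq1/4$ on $[0,3]$, $\rho=1/4$ on $[3/2,2]$, and $\rho(7/2)=1$. We regard it as a function on $\R/L\Z$. Let $\beta$ be a smooth function on $\T$ of integral $1$ supported in $[1/4,3/4]$. For $e\in\T$ put
\begin{align*}
m(e)&=\int_{-4}^4\bigl(\mu(e+\rho(t))-\mu(e)\bigr)dt,\\
\Phi_0(t,e)&=\int_0^t\Bigl(\mu(e+\rho(t'))-\mu(e)-\frac{m(e)}L\,\beta(t'/L)\Bigr)dt'.
\end{align*}
The function $\Phi_0$ is $L$-periodic in $t$. Let $\Phi(z,w)=\Phi_0(z_1,w_1)+\Phi_0(z_2,w_2)$. Define a gauge map $H^{(2)}$ as follows: first apply the time $T\Phi(z,w)$ map of $D$, and then add $\zeta(s)\rho(z_l)$ to $w_l$ for $l=1,2$.

The map $H^{(2)}_p$ preserves the vector fields $a$, $cu$ and $D$. On the support of $D$ we have $\zeta=1$, so the coefficient of $\eta_lD$ in $(H^{(2)}_p)_*\Omega$ is $\mu(w_l-\rho(z_l))$. By (\ref{slow}), the derivative of the time $T\Phi$ adds $\partial_t\Phi_0(z_l,w_l-\rho(z_l))$ to it. Since $\rho(z_l)=0$ wherever $\beta(\hat z_l)\neq0$, we obtain
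\begin{equation}\label{turn}
H^{(2)}\cdot\Omega=\Omega-\frac1L\sum_{l=1}^2m(w_l)\beta(\hat z_l)\,\eta_l\,D+\frac1T\sum_{l=1}^2\zeta(s)\rho'(z_l)\,\eta_l\,\partial_{w_l}.
\end{equation}
The first sum is independent of $L$ and $T$, and the second is independent of $T$. So $H^{(2)}\cdot\Omega-\Omega$ is small as required. The flow of $D$ preserves $\{s=0\}$ and $\{s\in I\}$, and $(\rho(z_1),\rho(z_2))$ takes every value in $\T^2$. Hence $H=H^{(2)}$ satisfies (a) and (c).

For later use, notice that $H_p^{(2)}$ is the identity if $\abs z\leq1$. Moreover, by the choice of $\mu$ and $\rho$, there is a neighbourhood $\Delta$ of $0$ in $\T^2$ such that for $w\in\Delta$ we have $\mu(w_1)=\mu(w_2)=0$ and
\begin{equation}\label{phi}
\Phi(z,w)\geq0\ \mbox{ if }\abs z\leq3,\qquad \Phi(z,w)\geq R\ \mbox{ if }2\leq\abs z\leq3.
\end{equation}

\medskip\noindent
{\em The case $k=2$.} Here we must carry points from the region $c=0$ to the region $c=1$. We take $H=H^{(3)}H^{(2)}H^{(1)}$. The map $H^{(1)}$ makes $c$ slightly positive over $\{\abs z\leq2\}$, at the cost of a large error over $\{2\leq\abs z\leq3\}$. The map $H^{(2)}$ above contracts this error, and $H^{(3)}$ moves the coordinate $s$.

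Choose smooth cut-off functions with values in $[0,1]$ as follows.
\begin{itemize}
\item $\psi_0=1$ on $[0,1/4]$ and $\psi_0=0$ on $[1/2,\infty)$.
\item $\psi_1(w)$ is supported in $\Delta$ and equals $1$ near $0$.
\item $\psi_2(w)$ is supported in $\{\psi_1=1\}$, and $\psi_2(0)=1$.
\item $\chi(z)$ has compact support in $\{\abs z<3\}$ and equals $1$ for $\abs z\leq2$.
\end{itemize}
Put
$$
\delta=T^{-r-1},\qquad W=\psi_0(c(s))\,\psi_1(w)\,u.
$$
Pull back the function $f$ of Lemma \ref{window} to $\{\abs z\leq3\}\subset P$ by the map $(x,z)$, which is independent of $T$. Let $H^{(1)}_p$ be the time $\delta\chi f$ map of $W$. For $w\in\Delta$ we have $\Omega=\eta_1a+\eta_0cu$, and the time $t$ map of $W$ preserves $cu$ and sends $a$ to $a+tW$. Since $df+f\eta_1=\eta_0$, we get $H^{(1)}\cdot\Omega=\Omega+\delta(\chi\eta_0+f\,d\chi)W$. Hence
\begin{equation}\label{create}
(H^{(2)}H^{(1)})\cdot\Omega=H^{(2)}\cdot\Omega+\delta\,(\chi\eta_0+f\,d\chi)\,(H^{(2)}_p)_*W.
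\end{equation}

Let us estimate the last term. On $\{c\leq1/2\}$ we have $\lambda=1$ and $Dc=-c$. So for $t\geq0$, the time $t$ map of $D$ sends this set onto $\{c\leq e^{-t}/2\}$, multiplies $c$ by $e^{-t}$, and sends $u$ to $e^{-t}u$. By (\ref{phi}), we therefore have for $\abs z\leq3$
$$
(H^{(2)}_p)_*W=e^{-t}\,\psi_0(e^tc(s))\,\psi_1(w')\,u,
$$
where $w'=w-(\rho(z_1),\rho(z_2))$ and $t=T\Phi(z,w')$. On the support of this vector field, $t\geq0$ and $e^tc\leq1/2$, so that $e^tc^{(l)}=O(e^{\epsilon t})$ for $l\leq r$ by (\ref{flat}). The derivatives of $t$ are $O(T)$. As $r\epsilon\leq1/2$, all the derivatives of $(H^{(2)}_p)_*W$ of order at most $r$ are $O(T^re^{-t/2})$. On the support of $d\chi$ we have $t\geq RT$ by (\ref{phi}). Thus by Lemma \ref{window}, the $C^r$ norm of the last term of (\ref{create}) is
\begin{equation}\label{estimate}
O\bigl(\delta\,T^r(1+e^{RT/4}e^{-RT/2})\bigr)=O(1/T).
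\end{equation}

Next let $c_\delta=c+\delta\psi_0(c)$, so that $c_\delta\geq\max(c,\delta)$, and let
$$
E=\psi_2(w)\,\zeta(s)\,\bigl(\partial_s-(\log c_\delta)'\,a\bigr).
$$
This vector field commutes with $a$ and with $c_\delta u$. Let $H^{(3)}_p$ be its time $\sigma(z)$ map. Where $\abs z<1$ and $\psi_1(w)=1$, the form (\ref{create}) is exactly $\eta_1a+\eta_0c_\delta u$. Therefore
$$
H\cdot\Omega=(H^{(2)}H^{(1)})\cdot\Omega+d\sigma\,E.
$$
By (\ref{flat}), we have $c_\delta^{(l)}/c_\delta=O(\delta^{-\epsilon})$ for $l\leq r+1$. The derivatives of $\log c_\delta$ of orders $1,\dots,r+1$ are polynomials of degree at most $r+1$ in these quotients. So
$$
\norm E_{C^r}=O(\delta^{-(r+1)\epsilon})=O(T^{1/2}),\qquad \norm{d\sigma\,E}_{C^r}=O(T^{-1/2}).
$$
Together with (\ref{turn}) and (\ref{estimate}), this shows that $H\cdot\Omega-\Omega$ is small as required.

The maps $H^{(1)}$ and $H^{(3)}$ are the identity where $z_1=L/2$. Hence $H$ preserves $\Lambda$ and is a gauge map. Property (a) is clear. If $\abs z<1$, then $H_p$ maps $N\times\{s\}\times\{0\}$ onto $N\times\{s+\sigma(z)\}\times\{0\}$, provided $s$ and $s+\sigma(z)$ belong to $I$. This gives (c). \qed

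\medskip
The estimate (\ref{estimate}) is the reason why $r$ has to be finite. The constant $R$ of Lemma \ref{window} grows with $r$, while the function $\mu$, which takes the value $2R$, must be fixed once and for all.

\section{Proof of Theorem \ref{main}}\label{proof}

We first prove Proposition \ref{key}, by applying Lemma \ref{moves} finitely many times. For an open set $V\subset X$, let $\Sat_v(V)$ be the union of the $B$-orbits of $\alpha_v$ which meet $V$. It is an open set.

\begin{lemma}\label{saturation}
Assume that $v_0$ and $v_i$ are irrational. Let $C\subset F$ be a compact invariant set. If an open set $V\subset X$ contains $\{p\}\times C$ for some $p\in P$, then $\Sat_v(V)$ contains $(P\times C)K$.
\end{lemma}

{\sc Proof}. The manifold $Q$ is the unit tangent bundle of the suspension of a dense group of rotations of the circle. This is a minimal Riemannian foliation, so its horocycle flow is minimal by (A). Since $v_i$ is irrational, it follows that $B$ acts minimally on $P=Q\times\T^2$. Now $V$ contains $V_P\times C$ for a neighbourhood $V_P$ of $p$, and hence $\Sat_v(V)\supset P\times C$. Finally, $(P\times C)K$ is a compact induced $G$-space, so each orbit of $u$ in it accumulates on $P\times C$. \qed

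\medskip
Let $\Theta\cong\T^2$ be the group of translations of $P$ and of $P\times F$ in the coordinates $(\theta_0,\theta_i)$, and let $\Theta_n$ be its $n$-torsion subgroup. The map $z$ of Section \ref{conj} is $\Theta_n$-invariant and is surjective on each $\Theta$-orbit. Therefore:
\begin{equation}\label{onto}
\begin{minipage}{0.85\textwidth}
if $V_P$ is a neighbourhood of $p$ in $P$ and $n$ is large, then for any $L$ the map $z$ takes every value on $V_P\cap\Theta p$.
\end{minipage}
\end{equation}
For an open set $V\subset X$ and $\kappa\in K$, put $V_\kappa=V\kappa^{-1}\cap(P\times F)$. Any gauge map satisfies $(H^{-1}V)_\kappa=H^{-1}(V_\kappa)$. Given a compact set $C\subset F$, we consider three properties of $V$.

\medskip
\begin{tabular}{ll}
$\Meet^i_\kappa(C)$: & $V_\kappa$ meets $P\times C$.\\[2pt]
$\Cover^i_\kappa(C)$: & $\Theta V_\kappa\supset\{p\}\times C$ for some $p\in P$.\\[2pt]
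$\Contain^i(C)$: & $V\supset(P\times C)K$.
\end{tabular}

\medskip\noindent
Each of them passes from $V$ to all larger open sets, and also to some open set whose closure lies in $V$. The same is true of their finite conjunctions.

For two such properties, write $\PP\leadsto\PP'$ if the following holds. For any $v$, any open neighbourhood $\UU$ of $\alpha_v$, and any open set $V$ with $\PP$, there are $H\in\GG$ and $v'$ such that $H_*\alpha_{v'}\in\UU$ and $\Sat_{v'}(H^{-1}V)$ has $\PP'$.

This relation is transitive. Indeed, let $\PP\leadsto\PP'\leadsto\PP''$ and take $H$, $v'$ as above. Choose an open set $V'$ with $\PP'$ whose closure lies in $\Sat_{v'}(H^{-1}V)$. By compactness, $\alpha_{v'}$ has an open neighbourhood $\UU'$ such that $H_*\UU'\subset\UU$ and such that, for any action in $\UU'$, the $B$-orbit of each point of $V'$ meets $H^{-1}V$. Apply $\PP'\leadsto\PP''$ to $v'$, $\UU'$ and $V'$, to get $H'$ and $v''$. Then $(HH')_*\alpha_{v''}\in\UU$, and
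$$
\Sat_{v''}\bigl((HH')^{-1}V\bigr)\supset\Sat_{v''}(H'^{-1}V').
$$
So the left hand side has $\PP''$.

\begin{lemma}\label{steps}
For $i=1,2$, $\kappa\in K$ and $k=1,2,3$, we have:
\begin{enumerate}
\item $\Meet^i_\kappa(C_k)\leadsto\Meet^i_\kappa(C_{k-1})$;
\item $\Meet^i_\kappa(C_0)\leadsto\Cover^i_\kappa(C_0)$ and $\Meet^i_1(C_0)\leadsto\Contain^i(C_0)$;
\item $\Cover^i_\kappa(C_{k-1})\leadsto\Cover^i_\kappa(C_k)$;
\item $\Contain^i(C_{k-1})\leadsto\Contain^i(C_k)$.
\end{enumerate}
These relations remain true if $\Contain^j(C_3)$, $j\neq i$, is added to both sides.
\end{lemma}

{\sc Proof}. Since $\alpha_v$ is continuous in $v$, we may assume that $v$ is rational. The integer $n$ of Section \ref{conj} can then be taken as large as we like. In each case we first choose $n$ according to $V$. Then we take $H$ and $v'$ from Lemma \ref{moves}, with the same $k$ in (1), (3) and (4), and with $k=0$ in (2).

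(1) There are $y\in C_k$ and a nonempty open set $V_P\subset P$ with $V_P\times\{y\}\subset V_\kappa$. Let $z^-$ be the value given by (c) for the cell containing $y$. By (\ref{onto}), $z(p)=z^-$ for some $p\in V_P$. Then $(p,H_p^{-1}(y))$ lies in $H^{-1}(V_\kappa)\cap(P\times C_{k-1})$.

(2) The set $V_\kappa$ contains a product $V_P\times V_0$ of nonempty open subsets of $P$ and $C_0$. Fix $p\in V_P$. By (b) and (\ref{onto}), for each $y\in C_0$ there is $p'\in\Theta p$ with $(p',y)\in H^{-1}(V_\kappa)$. This proves the first relation. Since $\{y\}$ is invariant, the second follows from Lemma \ref{saturation}.

(3) The compact set $\Theta p\times C_{k-1}$ is contained in $\Theta V_\kappa$ for some $p$, and hence in $\Theta_nV_\kappa$ if $n$ is large. Given $y\in C_k$, by (c) there is $p'\in\Theta p$ with $H_{p'}(y)\in C_{k-1}$. By (a), the map $H_{p'}$ does not change if $p'$ is translated by an element of $\Theta_n$. So we may assume that $(p',H_{p'}(y))\in V_\kappa$, that is, $(p',y)\in H^{-1}(V_\kappa)$.

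(4) For each cell $C$ of $C_k$, (c) gives $p\in P$ with $\{p\}\times C\subset H^{-1}V$. Now apply Lemma \ref{saturation}.

Finally, $\Contain^j(C_3)$ means that $V$ contains $\{\abs{s_j}\leq5\}=\{\abs{s_i}\geq5\}$. In this case $H^{-1}V$ contains $\{\abs{s_i}\geq6\}$, where $H$ is the identity. For $5\leq\abs s\leq6$, the set $C=N\times\{s\}\times\T^2$ is invariant, and by (a) we have $\{p\}\times C\subset H^{-1}V$ if $\abs{z(p)}\geq1$. So $\Sat_{v'}(H^{-1}V)$ has $\Contain^j(C_3)$ by Lemma \ref{saturation}. \qed

\medskip
{\sc Proof of Proposition \ref{key}}. The two sets $(P\times C_3)K=\{\abs{s_i}\leq5\}$, $i=1,2$, cover $X$. So $V$ has $\Meet^i_\kappa(C_3)$ for some $i$ and $\kappa$. By (1), (2) and (3) of Lemma \ref{steps},
$$
\Meet^i_\kappa(C_3)\leadsto\Cover^i_\kappa(C_3).
$$
Choose $y\in C_3$ with $\kappa_j=\kappa^{-1}$ and $s_i=5$. An open set with $\Cover^i_\kappa(C_3)$ contains $(p,y)\kappa$ for some $p$. At this point $\kappa_j=1$ and $s_j=-5$. Therefore $\Cover^i_\kappa(C_3)$ implies $\Meet^j_1(C_3)$. By (1), (2) and (4) for the index $j$,
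$$
\Meet^j_1(C_3)\leadsto\Contain^j(C_3).
$$
The last property implies $\Meet^i_1(C_3)$. Using (1), (2) and (4) for the index $i$, together with the last assertion of Lemma \ref{steps}, we get
$$
\Contain^j(C_3)\leadsto\bigl(\Contain^j(C_3)\mbox{ and }\Contain^i(C_3)\bigr).
$$
The only open set with both of these properties is $X$. By transitivity, there are $H$ and $v'$ such that $H_*\alpha_{v'}$ lies in the given neighbourhood and $\Sat_{v'}(H^{-1}V)=X$. This says that every $B$-orbit of $H_*\alpha_{v'}$ meets $V$. \qed

\medskip
We can now complete the proof of Theorem \ref{main}. Let $\CC$ be the closure in $\EE$ of
$$
\{H_*\alpha_v\mid H\in\GG,\ v\in\R^3\}.
$$
It is a complete metric space. For a nonempty open set $V\subset X$, let $\CC(V)$ be the set of actions in $\CC$ all of whose $B$-orbits meet $V$. It is open, since $X$ is compact. By Proposition \ref{key} applied to $H^{-1}V$, any $H_*\alpha_v$ lies in its closure. So $\CC(V)$ is dense.

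For $\gamma\in\Gamma\setminus\{1\}$, let $\CC_\gamma$ be the set of actions in $\CC$ for which $\gamma$ has no fixed point in the fibre of $X\to\Gamma\backslash G$ over the identity coset. It is open as well. If $v_1$ and $v_2$ are irrational, then $\alpha_v$ is free. Indeed, each $G$-orbit meets $P\times F$ for some $i$, and the stabilizer of a point there is contained in $B$. It fixes a point of the torus with coordinates $(\tau_i,\theta_i)$, so it is unipotent. It also fixes a point of $\Gamma\backslash G$, so it is trivial. Hence $\CC_\gamma$ is dense.

By Baire's theorem, there is an action which belongs to $\CC_\gamma$ for all $\gamma\neq1$ and to $\CC(V)$ for all $V$ in a countable base of $X$. Let $\FF$ be the corresponding $C^r$ foliation of $M$. All the $B$-orbits are dense in $\hat M=X$, and therefore all the leaves are dense in $M$. The holonomy action of $\Gamma$ is free, so the leaves are planes. As for any action in $\EE$, the flow $h_+^t$ preserves $\Lambda$. \qed

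\section{Proof of Theorem \ref{positive}}\label{last}

Assume that $\BB_+$ is minimal, and let $\MM$ be a minimal set of $h_+^t$. As noted in \cite{M}, the set of accumulation points of $g^t(\MM)$ as $t\to\infty$ is nonempty, closed and $B$-invariant. Therefore
\begin{equation}\label{dense}
\bigcup_{t\geq0}g^t(\MM)\ \mbox{ is dense in }\hat M.
\end{equation}
Each $g^t(\MM)$ is again a minimal set. So the recurrent points of $h_+^t$, which form a $G_\delta$ set, are dense. Let $\{V_k\}$ be a countable base of $\hat M$, and let $V_k'=\bigcup_th_+^t(V_k)$. The boundary of the open set $V_k'$ is nowhere dense. Hence the recurrent points which lie on none of these boundaries form a residual set.

Let $x$ be such a point, and let $Z$ be the closure of its $h_+^t$-orbit. If $x_n\to x$ and $h_+^{t_n'}(x_n)\to y$, then $y\in Z$. Indeed, whenever $y\in V_k$, the point $x$ lies in the closure of $V_k'$, and so in $V_k'$. Now take $t_n\to\infty$ with $h_+^{t_n}(x)\to x$. For $l>0$ we use the identity familiar from the Mautner phenomenon,
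$$
\begin{pmatrix}1&t_n\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(l-1)/t_n&1\end{pmatrix}
\begin{pmatrix}1&-t_n/l\\0&1\end{pmatrix}
=\begin{pmatrix}l&0\\(l-1)/t_n&1/l\end{pmatrix}.
$$
Let $x_n$ be the image of $x$ under the product of the first two matrices. Then $x_n\to x$ and $h_+^{-t_n/l}(x_n)\to g^{2\log l}(x)$. Thus $Z$ contains the $g^t$-orbit of $x$, and hence its $B$-orbit. We conclude that $Z=\hat M$, which is the first assertion.

Now assume ($**$). The following argument adapts that of \cite{M}; a related hypothesis appears in Coud\`ene's criterion for unique ergodicity \cite{C}. Given $\varepsilon>0$, take $\Sigma$ as in ($**$), and let $V$ be the interior of $\bigcup_th_+^t(\Sigma)$. Being open, nonempty and $h_+^t$-invariant, $V$ contains every point with dense orbit. In particular it contains both $x$ and $g^1(x)$. So the open set $V\cap g^{-1}(V)$ is nonempty, and by (\ref{dense}) it meets $g^t(\MM)$ for some $t\geq0$. Then both $g^t(\MM)$ and $g^{t+1}(\MM)$ meet $\Sigma$. Applying $g^{-t}$, we see that the distance between $\MM$ and $g^1(\MM)$ is less than $\varepsilon$.

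Since $\varepsilon$ is arbitrary, these two minimal sets intersect, and so they coincide. We finish as in \cite{ADMV1}. The set $\bigcup_{0\leq t\leq1}g^t(\MM)$ is closed and $B$-invariant, and therefore equals $\hat M$. Thus some $g^t(\MM)$ contains the point $x$, whose orbit is dense. It follows that $\MM=\hat M$. \qed

\begin{thebibliography}{ADMV2}

\bibitem[ACD]{ACD} F. Alcalde Cuesta and F. Dal'Bo, {\em Remarks on the dynamics of the horocycle flow for homogeneous foliations by hyperbolic surfaces}, Expo. Math. {\bf 33} (2015), 431--451.

\bibitem[ACD2]{ACD2} F. Alcalde Cuesta and F. Dal'Bo, {\em Horocycle flow on flat projective bundles: topological remarks and applications}, arXiv:2204.09778.

\bibitem[ADMV1]{ADMV1} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'inez and A. Verjovsky, {\em Minimality of the horocycle flow on laminations by hyperbolic surfaces with non-trivial topology}, Discrete Contin. Dyn. Syst. {\bf 36} (2016), 4619--4635, and its corrigendum in the same journal.

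\bibitem[ADMV2]{ADMV2} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'inez and A. Verjovsky, {\em Unique ergodicity of the horocycle flow on Riemannian foliations}, Ergodic Theory Dynam. Systems {\bf 40} (2020); arXiv:1810.04541.

\bibitem[AK]{AK} D. V. Anosov and A. B. Katok, {\em New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.

\bibitem[C]{C} Y. Coud\`ene, {\em A short proof of the unique ergodicity of horocyclic flows}, Contemp. Math. {\bf 485} (2009), 85--89.

\bibitem[FH]{FH} A. Fathi and M. R. Herman, {\em Existence de diff\'eomorphismes minimaux}, Ast\'erisque {\bf 49} (1977), 37--59.

\bibitem[H]{H} G. A. Hedlund, {\em Fuchsian groups and transitive horocycles}, Duke Math. J. {\bf 2} (1936), 530--542.

\bibitem[MMV]{MMV} M. Mart\'inez, S. Matsumoto and A. Verjovsky, {\em Horocycle flows for laminations by hyperbolic Riemann surfaces and Hedlund's theorem}, J. Mod. Dyn. {\bf 10} (2016), 113--134.

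\bibitem[M]{M} S. Matsumoto, {\em Remarks on the horocycle flows for foliations by hyperbolic surfaces}, Proc. Amer. Math. Soc. {\bf 145} (2017), 355--362; arXiv:1412.8242.

\end{thebibliography}

\end{document}
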